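\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tf}{Tf_{\rm hom}}
\newcommand{\med}{-\hskip-1.05em\int}

\title{A direct proof of tangential homogenization\\ in manifold valued Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
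\maketitle

\begin{abstract}
A short proof is given of the theorem of Babadjian \& Millot \cite{BM} on the periodic homogenization of integral functionals defined on manifold valued Sobolev maps. Recovery sequences are obtained from one formula on the whole domain. The lower bound is read off the cell formula after one truncation. The argument covers both superlinear and linear growth, and it relies on no earlier homogenization, relaxation or lower semicontinuity theorem.
\end{abstract}

\section{Introduction}

A material with a periodic microstructure of size $\e$ is commonly modelled by an energy
\[
\int_\Om f\Big(\frac x\e,\nabla u\Big)\,dx\,,\qquad u:\Om\to\Rb^d\,,
\]
on a bounded open set $\Om\subset\Rb^N$. Its effective behavior is described by the $\Gamma$-limit as $\e\to0$, which was identified for nonconvex integrands by Braides \cite{Br} and M\"uller \cite{Mu}. In models of liquid crystals or ferromagnets, the field $u$ is moreover confined to a manifold. Relaxation under such a constraint goes back to Dacorogna, Fonseca, Mal\'y \& Trivisa \cite{DFMT}, and the homogenization problem was solved by Babadjian \& Millot \cite{BM,BM2}. Their result has since been extended to thin films \cite{ELTZ}, to Orlicz growth \cite{DFTZ}, and to random integrands with targets of class $\C^1$ \cite{BR}.

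The purpose of this paper is to give a simpler proof of the results of \cite{BM}. Let $\M$ be a connected embedded submanifold of $\Rb^d$ without boundary, of class $\C^1$, with tangent spaces $T_s(\M)$. Let $W^{1,p}(\Om;\M)$ be the set of maps in $W^{1,p}(\Om;\Rb^d)$ with values in $\M$ almost everywhere. We fix $1\le p<+\infty$ and a Carath\'eodory function $f:\Rb^N\times\Rb^{d\times N}\to[0,+\infty)$ such that
\begin{itemize}
\item[$(H_1)$] $f(y+z,\xi)=f(y,\xi)$ for all $y\in\Rb^N$, $z\in\Zb^N$ and $\xi\in\Rb^{d\times N}$;
\item[$(H_2)$] $\alpha|\xi|^p\le f(y,\xi)\le\beta(1+|\xi|^p)$ for a.e.\ $y$ and all $\xi$, where $0<\alpha\le\beta<+\infty$.
\end{itemize}
For $s\in\M$ and $\xi\in[T_s(\M)]^N$, the tangentially homogenized density of \cite{BM} is
\begin{equation}\label{cell}
\Tf(s,\xi):=\lim_{t\to+\infty}\inf\bigg\{\med_{(0,t)^N}f(y,\xi+\nabla\varphi)\,dy\,:\ \varphi\in W^{1,\infty}_0\big((0,t)^N;T_s(\M)\big)\bigg\}\,.
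\end{equation}
The existence of this limit is proved in Section 2. For $u\in W^{1,p}(\Om;\M)$ we set
\[
\F_\e(u):=\int_\Om f\Big(\frac x\e,\nabla u\Big)\,dx\,,\qquad
\F_{\rm hom}(u):=\int_\Om\Tf(u,\nabla u)\,dx\,,
\]
and we give both functionals the value $+\infty$ elsewhere in $L^p(\Om;\Rb^d)$.

\begin{theorem}\label{main}
Assume $(H_1)$ and $(H_2)$ with $1<p<+\infty$, and let $\M$ be closed as a subset of $\Rb^d$. Then $\F_\e$ $\Gamma$-converges to $\F_{\rm hom}$ in the strong topology of $L^p(\Om;\Rb^d)$ as $\e\to0$.
\end{theorem}

In the case of linear growth, the following condition is added, as in \cite{BM}:
\begin{itemize}
\item[$(H_3)$] $|f(y,\xi)-f(y,\xi')|\le L|\xi-\xi'|$ for a.e.\ $y$ and all $\xi,\xi'$, where $L>0$.
\end{itemize}

\begin{theorem}\label{main1}
Assume $(H_1)$ to $(H_3)$ with $p=1$. Then, at each $u\in W^{1,1}(\Om;\M)$, the $\Gamma$-limit of $\F_\e$ in the strong topology of $L^1(\Om;\Rb^d)$ exists and equals $\F_{\rm hom}(u)$.
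\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{BM}, where $\M$ is smooth, and also compact if $p=1$. Closedness of $\M$ in Theorem \ref{main} is used tacitly at the end of \cite{BM}, and it is necessary: a constant map with value in $\overline\M\setminus\M$ is a limit of $\M$-valued constants, whose energies are bounded. We need it only at the maps $u\notin W^{1,p}(\Om;\M)$.

\medskip
Let us compare the two proofs. For the upper bound, \cite{BM} shows that a localized $\Gamma$-limsup is a Radon measure, by gluing manifold valued sequences, and then estimates its density by blow-up. This localization step is still present in the recent extension \cite{DFTZ}. We avoid it by noting that a single countable family of $\Rb^d$-valued correctors computes $\Tf(s,\xi)$ for all $(s,\xi)$. Finitely many of them are pasted together in the linear space $\Rb^d$ and added to $u$, and the sum is projected on $\M$.

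For the lower bound, \cite{BM} extends $f$ to auxiliary unconstrained integrands and appeals to the classical homogenization theorem. The reduction uses the Decomposition Lemma and the Scorza-Dragoni Theorem if $p>1$, and a separate argument based on smoothing and the coarea formula if $p=1$. Here the blown-up sequence is truncated at a height proportional to the distance from the boundary of the cube. This produces the boundary values required in \eqref{cell}. It also discards the points where the tangent space is far from the limiting one. A linear projection of the truncated map is then a competitor in \eqref{cell}.

Several ingredients are borrowed. Projecting a cut-off corrector on $\M$ is the local construction of \cite{DFMT,BM}, and a two-scale ansatz with tangent correctors is discussed for quadratic energies in \cite{AD}. The unfolding operator of Lemma \ref{average} comes from \cite{CDG}, and optimizing the corrector under the integral sign is familiar from its use for unconstrained problems \cite{CDD}. The blow-up method and $L^\infty$-truncation at a level chosen by logarithmic averaging are taken from Fonseca \& M\"uller \cite{FM}; see \cite{AM} for blow-up in homogenization. Lipschitz truncation is the method of Acerbi \& Fusco \cite{AF}, and a version with zero boundary values and a well chosen level appears in \cite{DMS}. No novelty is claimed for $\C^1$ targets, which are allowed in the stochastic result of Bach \& Ruf \cite{BR}; we have not compared our argument with theirs in detail.

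\medskip
Section 2 contains the two properties of $\Tf$ that we need. Section 3 proves the upper bound. Section 4 proves the lower bound and concludes.

\subsection*{Notations and standard facts}

We write $Q:=(-1/2,1/2)^N$ and $Q(x,\rho):=x+\rho Q$. Lebesgue measure is $\LL^N$, a barred integral is a mean value, and matrices carry the Euclidean norm. A function on $\Rb^N$ is $j$-periodic if it is invariant under $j\Zb^N$. An arbitrary sequence $\e_n\to0^+$ is fixed throughout, and
\[
\F'(u):=\inf\Big\{\liminf_{n\to\infty}\F_{\e_n}(u_n)\Big\}\,,\qquad
\F''(u):=\inf\Big\{\limsup_{n\to\infty}\F_{\e_n}(u_n)\Big\}\,,
\]
where the infima run over all sequences $u_n\to u$ in $L^p(\Om;\Rb^d)$. Besides basic integration theory, the calculus rules in Sobolev spaces and the extension of Lipschitz functions, we use three classical facts.

\begin{itemize}
\item[(F1)] There are an open set $\U\supset\M$ and a $\C^1$ map $\Pi:\U\to\M$ which is the identity on $\M$ \cite[3.1.20]{Fe}. If $\M$ is smooth, the nearest point projection will do.
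\item[(F2)] If $u\in W^{1,1}(\Om;\Rb^d)$, then for a.e.\ $x_0\in\Om$ (see \cite[Theorem 3.4.2]{Z}),
\[
\lim_{\rho\to0^+}\rho^{-N-1}\int_{Q(x_0,\rho)}|u(x)-u(x_0)-\nabla u(x_0)(x-x_0)|\,dx=0\,.
\]
\item[(F3)] If $p>1$ and $w\in W^{1,p}(Q;\Rb^d)$, there is a measurable $g:Q\to[0,+\infty]$ such that $\|g\|_{L^p(Q)}\le C(N,d,p)\|\nabla w\|_{L^p(Q)}$ and
\[
|w(y)-w(y')|\le\big(g(y)+g(y')\big)\,|y-y'|\qquad\text{for all $y\ne y'$ in $Q$}\,.
\]
Off a null set, $g$ is a multiple of the Hardy--Littlewood maximal function of $\one_Q|\nabla w|$ (see \cite{H}).
\end{itemize}

For $s\in\M$ we put $P_s:=\nabla\Pi(s)\in\Rb^{d\times d}$. This matrix depends continuously on $s$, maps $\Rb^d$ into $T_s(\M)$, and is the identity on $T_s(\M)$. If $u\in W^{1,p}(\Om;\M)$, differentiating the identity $\chi(u)(\Pi(u)-u)=0$ for $\chi\in\C^1_c(\U)$ gives
\begin{equation}\label{tangent}
\nabla u=P_u\nabla u\in[T_u(\M)]^N\quad\text{a.e.\ in }\Om\,.
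\end{equation}

\section{Properties of the homogenized energy density}

Given $s\in\M$, $\xi\in[T_s(\M)]^N$ and a bounded open set $A\subset\Rb^N$, let
\[
m_{s,\xi}(A):=\inf\bigg\{\int_Af(y,\xi+\nabla\varphi)\,dy\,:\ \varphi\in\C^1_c\big(A;T_s(\M)\big)\bigg\}\,.
\]
By $(H_2)$ the integral is continuous in $\varphi$ for the strong $W^{1,p}$-topology. Hence $\C^1_c$ may be replaced by $W^{1,p}_0$, or by the intermediate class $W^{1,\infty}_0$.

\begin{proposition}\label{density}
Assume $(H_1)$ and $(H_2)$.
\begin{itemize}
\item[(i)] For all $s\in\M$ and $\xi\in[T_s(\M)]^N$ the limit \eqref{cell} exists, and
\[
\Tf(s,\xi)=\inf_{j\in\Nb}\frac{m_{s,\xi}((0,j)^N)}{j^N}=\lim_{t\to+\infty}\frac{m_{s,\xi}(Q(a,t))}{t^N}\qquad\text{uniformly in }a\in\Rb^N\,.
\]
\item[(ii)] There are integers $j_i\ge1$ and $j_i$-periodic maps $\varphi_i\in\C^1(\Rb^N;\Rb^d)$, $i\ge0$, with $\varphi_0=0$, such that for all $s\in\M$ and $\xi\in[T_s(\M)]^N$,
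\[
\Tf(s,\xi)=\inf_{i\ge0}h_i(s,\xi)\,,\qquad h_i(s,\xi):=\med_{(0,j_i)^N}f\big(y,\xi+P_s\nabla\varphi_i(y)\big)\,dy\,.
\]
Each $h_i$ is continuous. In particular $\Tf$ is a Borel function.
\end{itemize}
\end{proposition}

\begin{proof}
(i) This is the usual subadditivity argument. Write $m:=m_{s,\xi}$, $\gamma:=\beta(1+|\xi|^p)$ and $\kappa:=\inf_jj^{-N}m((0,j)^N)$. By $(H_1)$, $m$ is invariant under integer translations. Extending test functions by zero, we see that
\[
m(A)\le\sum_lm(A_l)+\gamma\,\LL^N\Big(A\setminus\bigcup_lA_l\Big)
\]
for any finite family of disjoint open sets $A_l\subset A$. The cube $Q(a,t)$ lies in an integer translate of $(0,j)^N$ for some integer $j\in[t,t+2]$, so that
\[
\kappa\,t^N\le m((0,j)^N)\le m(Q(a,t))+\gamma\big((t+2)^N-t^N\big)\,.
\]
Now let $j\in\Nb$ be arbitrary and $t>2j$. The cubes $jz+(0,j)^N$, $z\in\Zb^N$, contained in $Q(a,t)$ cover almost all of $Q(a,t-2j)$, so that
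\[
m(Q(a,t))\le(t/j)^N\,m((0,j)^N)+\gamma\big(t^N-(t-2j)^N\big)\,.
\]
These two inequalities show that $t^{-N}m(Q(a,t))\to\kappa$ uniformly in $a$.

(ii) For each $j\in\Nb$, take a countable subset of $\C^1_c((0,j)^N;\Rb^d)$ which contains $0$ and is dense for the $\C^1$-norm. For every $s\in\M$, its image under $\varphi\mapsto P_s\varphi$ is dense in $\C^1_c((0,j)^N;T_s(\M))$. Extend these maps $j$-periodically and list them, for all $j$, in one sequence starting with $0$. The formula then follows from (i), and the continuity of $h_i$ from dominated convergence.
\end{proof}

\section{The upper bound}

The energy of our recovery sequences will be computed with a known variant of the Riemann--Lebesgue Lemma, whose proof we include.

\begin{lemma}\label{average}
Let $G:\Rb^N\times\Rb^l\to\Rb$ be a Carath\'eodory function, $j$-periodic in its first variable, with $|G(y,z)|\le C(1+|z|^p)$. If $A\subset\Rb^N$ is bounded and measurable, and $z_n\to z$ in $L^p(A;\Rb^l)$, then
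\[
\lim_{n\to\infty}\int_AG\Big(\frac x{\e_n},z_n(x)\Big)\,dx=\int_A\ \med_{(0,j)^N}G(y,z(x))\,dy\,dx\,.
\]
\end{lemma}

\begin{proof}
Equip $Y:=(0,j)^N$ with normalized Lebesgue measure. For a function $v$ on $\Rb^N$, define on $\Rb^N\times Y$
\[
S_nv(x,y):=v\big(j\e_n\lfloor x/(j\e_n)\rfloor+\e_ny\big)\,,
\]
the integer part being taken componentwise. Integrating cell by cell shows that $S_n$ preserves integrals, and hence $L^p$-norms. We have $S_nv\to v$ in $L^p(\Rb^N\times Y)$ for $v\in\C_c(\Rb^N)$, and by density for all $v\in L^p(\Rb^N)$. Extending $z_n$ and $z$ by zero, we deduce that $S_nz_n\to z$ and $S_n\one_A\to\one_A$ in $L^p(\Rb^N\times Y)$. By periodicity,
\[
\int_AG\Big(\frac x{\e_n},z_n\Big)\,dx=\int_{\Rb^N}\med_Y(S_n\one_A)\,G(y,S_nz_n)\,dy\,dx\,.
\]
The integrands on the right vanish outside a fixed bounded set, are equi-integrable, and converge in measure to $\one_A(x)G(y,z(x))$. Vitali's Theorem gives the result.
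\end{proof}

\begin{lemma}\label{upper}
Assume $(H_1)$ and $(H_2)$. Then $\F''(u)\le\F_{\rm hom}(u)$ for all $u\in W^{1,p}(\Om;\M)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We first assign a corrector to each point. Let $\{\K_k\}$ be an increasing sequence of compact sets with union $\M$. Given $k$, split $\Om$ into measurable sets $A_0,\dots,A_k$ as follows. If $u(x)\notin\K_k$, put $x$ in $A_0$. Otherwise put $x$ in $A_i$, where $i$ is the first index minimizing $h_i(u(x),\nabla u(x))$ over $\{0,\dots,k\}$. The function $H_k:=\sum_{i=0}^k\one_{A_i}h_i(u,\nabla u)$ satisfies
\[
0\le H_k\le h_0(u,\nabla u)\le\beta(1+|\nabla u|^p)\,,
\]
and $H_k\to\Tf(u,\nabla u)$ a.e.\ by Proposition \ref{density}(ii). By dominated convergence, it suffices to prove that $\F''(u)\le\int_\Om H_k\,dx$ for each fixed $k$.

\medskip
{\bf Step 2.} Let $\theta_{i,n}$ be a standard mollification of $\one_{A_i}$ at scale $\sqrt{\e_n}$. Then $0\le\theta_{i,n}\le1$, $\e_n\|\nabla\theta_{i,n}\|_\infty\to0$, and $\theta_{i,n}\to\one_{A_i}$ in $L^p(\Rb^N)$. Consequently the maps
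\[
v_n(x):=\e_n\sum_{i=0}^k\theta_{i,n}(x)\,\varphi_i(x/\e_n)
\]
tend to $0$ uniformly, have uniformly bounded gradients, and satisfy
\begin{equation}\label{gradv}
\nabla v_n-(\nabla\varphi_i)(\cdot/\e_n)\to0\quad\text{in }L^p(A_i)\,,\qquad i=0,\dots,k\,.
\end{equation}
Choose $\chi\in\C^1_c(\U;[0,1])$ equal to $1$ on $\K_k$, and define for large $n$
\[
u_n:=\Pi\big(u+\chi(u)\,v_n\big)\,.
\]
We have $u_n=u+R(u,v_n)$, where $R(s,z):=\Pi(s+\chi(s)z)-\Pi(s)$ for $s\in\U$, and $R(s,z):=0$ for $s\notin\U$. For small $r>0$, the map $R$ is of class $\C^1$ on $\Rb^d\times\{|z|\le r\}$ and vanishes for $s$ outside a compact set. Thus $R$ and its derivatives are bounded and uniformly continuous, and $u_n\in W^{1,p}(\Om;\M)$ with
\[
\nabla u_n=\nabla u+\partial_sR(u,v_n)\nabla u+\partial_zR(u,v_n)\nabla v_n\,.
\]
Since $R(\cdot,0)=0$ and $v_n\to0$ uniformly, we have
\[
R(u,v_n)\to0\,,\qquad\partial_sR(u,v_n)\to0\,,\qquad\partial_zR(u,v_n)\to B:=\chi(u)P_u\qquad\text{in }L^\infty(\Om)\,.
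\]
Hence $u_n\to u$ in $L^p(\Om;\Rb^d)$ and, by \eqref{gradv},
\[
\xi_{i,n}:=\nabla u_n-B\,(\nabla\varphi_i)(\cdot/\e_n)\to\nabla u\quad\text{in }L^p(A_i)\,.
\]
Apply Lemma \ref{average} on $A_i$ with $G(y,(\xi,P)):=f(y,\xi+P\nabla\varphi_i(y))$ and $z_n:=(\xi_{i,n},B)$. Since $\varphi_0=0$, and $B=P_u$ on $A_i$ for $i\ge1$, we obtain
\[
\lim_{n\to\infty}\int_{A_i}f\Big(\frac x{\e_n},\nabla u_n\Big)\,dx=\int_{A_i}h_i(u,\nabla u)\,dx\,,\qquad i=0,\dots,k\,.
\]
Adding these identities gives $\F_{\e_n}(u_n)\to\int_\Om H_k\,dx$, as required.
\end{proof}

\section{The lower bound}

We begin with a truncation lemma, which involves neither $f$ nor $\M$. It will turn a blown-up sequence into competitors for the cell problem.

\subsection{Truncation}

\begin{lemma}\label{trunc}
Let $\{w_k\}\subset W^{1,p}(Q;\Rb^d)$ tend to $0$ in measure, with $\sup_k\|\nabla w_k\|_{L^p(Q)}<+\infty$. For every $\Lambda>1$ there are maps $\psi_k\in W^{1,p}_0(Q;\Rb^d)$ and measurable sets $E_k\subset Q$ such that
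\begin{itemize}
\item[(a)] $\psi_k=w_k$, $\nabla\psi_k=\nabla w_k$ and $|w_k|\le\Lambda$ a.e.\ in $Q\setminus E_k$;
\item[(b)] $\displaystyle\limsup_{k\to\infty}\int_{E_k}(1+|\nabla\psi_k|^p)\,dy\le\frac C{\ln\Lambda}$;
\item[(c)] if $p>1$, then $|\nabla\psi_k|\le C\Lambda$ a.e.\ in $Q$.
\end{itemize}
The constant $C$ does not depend on $k$ or $\Lambda$.
\end{lemma}

\begin{proof}
Set $\delta(y):={\rm dist}(y,\partial Q)$ and $Z_k:=\{|w_k|>\delta\}$. Since $\delta>0$ in $Q$, we have $\LL^N(Z_k)\to0$. Gradients of Sobolev maps agree a.e.\ on the set where the maps agree, so the second identity in (a) will follow from the first. In both cases below, a level is selected using the fact that $(1,\Lambda)$ has mass $\ln\Lambda$ for the measure $d\lambda/\lambda$.

\medskip
\noindent{\it Case $p>1$.} Let $g_k$ be associated with $w_k$ by (F3). Since
\[
\int_1^\Lambda\lambda^p\,\LL^N(\{g_k>\lambda\})\,\frac{d\lambda}\lambda\le\frac1p\int_Qg_k^p\,dy\le C\,,
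\]
some $\lambda_k\in(1,\Lambda)$ satisfies $\lambda_k^p\,\LL^N(\{g_k>\lambda_k\})\le C/\ln\Lambda$. Let $E_k:=\{g_k>\lambda_k\}\cup Z_k$. The map equal to $w_k$ on $Q\setminus E_k$ and to $0$ on $\partial Q$ is $2\lambda_k$-Lipschitz. Indeed, for two points of $Q\setminus E_k$ this is (F3), while $|w_k(y)|\le\delta(y)\le|y-y'|$ for $y\in Q\setminus E_k$ and $y'\in\partial Q$. Extend each component to $\overline Q$ with the same Lipschitz constant, and call the result $\psi_k$. Then (a) and (c) hold, and (b) follows from
\[
\int_{E_k}(1+|\nabla\psi_k|^p)\,dy\le C\lambda_k^p\,\LL^N(E_k)\le\frac C{\ln\Lambda}+C\Lambda^p\LL^N(Z_k)\,.
\]

\noindent{\it Case $p=1$.} By Fubini's Theorem, the function
\[
\Phi_k(\lambda):=\int_{\{|w_k|>\lambda\delta\}}\frac{\lambda\delta}{|w_k|}\,|\nabla w_k|\,dy
\qquad\text{satisfies}\qquad
\int_0^\infty\Phi_k(\lambda)\,\frac{d\lambda}\lambda\le\int_Q|\nabla w_k|\,dy\le C\,.
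\]
Choose $\lambda_k\in(1,\Lambda)$ with $\Phi_k(\lambda_k)\le C/\ln\Lambda$, and set
\[
E_k:=\{|w_k|>\lambda_k\delta\}\subset Z_k\,,\qquad\psi_k:=\frac{\lambda_k\delta}{\max\{|w_k|,\lambda_k\delta\}}\,w_k\,.
\]
Thus $\psi_k(y)$ is the projection of $w_k(y)$ on the ball of center $0$ and radius $\lambda_k\delta(y)$. It is a Lipschitz function of $(w_k,\delta)$ and $|\psi_k|\le\Lambda\delta$, so $\psi_k\in W^{1,1}_0(Q;\Rb^d)$ and (a) holds. On $E_k$ we have $\psi_k=\lambda_k\delta\,w_k/|w_k|$, whence $|\nabla\psi_k|\le\lambda_k+\lambda_k\delta\,|\nabla w_k|/|w_k|$ a.e.\ in $E_k$. Therefore
\[
\int_{E_k}(1+|\nabla\psi_k|)\,dy\le(1+\Lambda)\LL^N(Z_k)+\Phi_k(\lambda_k)\,,
\]
which gives (b).
\end{proof}

\subsection{Blow-up}

\begin{lemma}\label{lower}
Assume $(H_1)$ and $(H_2)$, and also $(H_3)$ if $p=1$. Then $\F'(u)\ge\F_{\rm hom}(u)$ for all $u\in W^{1,p}(\Om;\M)$.
\end{lemma}

\begin{proof}
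{\bf Step 1.} Let $u_n\to u$ in $L^p(\Om;\Rb^d)$ with $\liminf_n\F_{\e_n}(u_n)<+\infty$. Dropping the terms of infinite energy, we may suppose that $u_n\in W^{1,p}(\Om;\M)$. Extend $e_n:=f(\cdot/\e_n,\nabla u_n)$ by zero outside $\Om$, and define
\[
\Theta(x):=\liminf_{\Nb\ni l\to\infty}\ \liminf_{n\to\infty}\ \med_{Q(x,1/l)}e_n\,dx'\,.
\]
By Fubini's Theorem, the integral of the last mean value over $x\in\Rb^N$ equals $\F_{\e_n}(u_n)$. Two applications of Fatou's Lemma give $\int_\Om\Theta\,dx\le\liminf_n\F_{\e_n}(u_n)$. It remains to show that $\Theta\ge\Tf(u,\nabla u)$ a.e.\ in $\Om$.

Fix $x_0\in\Om$ such that $\Theta(x_0)<+\infty$, (F2) holds, $s_0:=u(x_0)\in\M$, and $\xi_0:=\nabla u(x_0)\in[T_{s_0}(\M)]^N$. Almost every point qualifies. Choose first $\rho_k\to0^+$ with $Q(x_0,\rho_k)\subset\Om$, and then indices $n_k$, such that
\[
\med_{Q(x_0,\rho_k)}e_{n_k}\,dx\to\Theta(x_0)\,,\qquad t_k:=\frac{\rho_k}{\e_{n_k}}\to+\infty\,,\qquad\rho_k^{-N-1}\|u_{n_k}-u\|_{L^1(\Om)}\to0\,.
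\]
Set $a_k:=x_0/\e_{n_k}$ and, for $y\in Q$,
\begin{align*}
\tilde u_k(y)&:=u_{n_k}(x_0+\rho_ky)\,,& w_k(y)&:=\frac{\tilde u_k(y)-s_0}{\rho_k}-\xi_0y\,,\\
f_k(y,\xi)&:=f(a_k+t_ky,\xi)\,,&\zeta_k(y)&:=\xi_0+\nabla w_k(y)=(\nabla u_{n_k})(x_0+\rho_ky)\,.
\end{align*}
Then $w_k\to0$ in $L^1(Q;\Rb^d)$ by (F2), and
\begin{equation}\label{blow}
\lim_{k\to\infty}\int_Qf_k(y,\zeta_k)\,dy=\Theta(x_0)\,.
\end{equation}
By $(H_2)$, the sequences $\{\zeta_k\}$ and $\{\nabla w_k\}$ are bounded in $L^p(Q)$.

\medskip
{\bf Step 2.} Fix $\Lambda>1$, and take $\psi_k$ and $E_k$ from Lemma \ref{trunc}. The map $a_k+t_ky\mapsto t_kP_{s_0}\psi_k(y)$ belongs to $W^{1,p}_0(Q(a_k,t_k);T_{s_0}(\M))$, so that
\[
t_k^{-N}m_{s_0,\xi_0}(Q(a_k,t_k))\le\int_Qf_k(y,\xi_0+P_{s_0}\nabla\psi_k)\,dy\,.
\]
By Proposition \ref{density}(i), the left hand side tends to $\Tf(s_0,\xi_0)$. On $Q\setminus E_k$ we have $\xi_0+P_{s_0}\nabla\psi_k=P_{s_0}\zeta_k$ by (a). On $E_k$ we use $(H_2)$ and (b). This yields
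\begin{equation}\label{compet}
\Tf(s_0,\xi_0)\le\limsup_{k\to\infty}\int_{Q\setminus E_k}f_k(y,P_{s_0}\zeta_k)\,dy+\frac C{\ln\Lambda}\,,
\end{equation}
with $C$ independent of $\Lambda$.

\medskip
{\bf Step 3.} To remove the projection from \eqref{compet}, we show that
\[
I_k:=\int_{Q\setminus E_k}\big|f_k(y,P_{s_0}\zeta_k)-f_k(y,\zeta_k)\big|\,dy\to0\,.
\]
By (a), $|\tilde u_k-s_0|\le\rho_k(\Lambda+\sqrt N|\xi_0|)$ a.e.\ in $Q\setminus E_k$. By \eqref{tangent} and the continuity of $s\mapsto P_s$, there are numbers $\tau_k\to0$ such that
\[
|P_{s_0}\zeta_k-\zeta_k|=|(P_{s_0}-P_{\tilde u_k})\zeta_k|\le\tau_k|\zeta_k|\quad\text{a.e.\ in }Q\setminus E_k\,.
\]
If $p=1$, then $(H_3)$ gives $I_k\le L\tau_k\|\zeta_k\|_{L^1(Q)}\to0$.

If $p>1$, then by (a) and (c) both $|\zeta_k|$ and $|P_{s_0}\zeta_k|$ are bounded a.e.\ in $Q\setminus E_k$ by a constant $M$ independent of $k$. Consider
\[
\omega(y,\tau):=\sup\big\{|f(y,\xi)-f(y,\xi')|\,:\ |\xi|\le M,\ |\xi'|\le M,\ |\xi-\xi'|\le\tau\big\}\,.
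\]
This function is measurable in $y$, since a countable dense set of pairs $(\xi,\xi')$ gives the same supremum for a.e.\ $y$. It is $1$-periodic in $y$, and for a.e.\ $y$ it is at most $\beta(1+M^p)$ and tends to $0$ with $\tau$. For $t_k\ge1$, the cube $Q(a_k,t_k)$ lies in a cube whose side is an integer not exceeding $2t_k$. Hence, by periodicity and dominated convergence,
\[
I_k\le\med_{Q(a_k,t_k)}\omega(y,M\tau_k)\,dy\le2^N\int_Q\omega(y,M\tau_k)\,dy\to0\,.
\]

In both cases, since $f\ge0$, we infer from \eqref{blow} and \eqref{compet} that $\Tf(s_0,\xi_0)\le\Theta(x_0)+C/\ln\Lambda$. Letting $\Lambda\to+\infty$ ends the proof.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main1}}

By Lemmas \ref{upper} and \ref{lower}, $\F'(u)=\F''(u)=\F_{\rm hom}(u)$ for every $u\in W^{1,p}(\Om;\M)$. As the sequence $\{\e_n\}$ is arbitrary, this proves Theorem \ref{main1}, and Theorem \ref{main} at such maps.

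Suppose now that $p>1$, that $\M$ is closed, and that $\F'(u)<+\infty$. By $(H_2)$, $u$ is the limit, in $L^p$ and almost everywhere, of a sequence of $\M$-valued maps bounded in $W^{1,p}(\Om;\Rb^d)$. Hence $u\in W^{1,p}(\Om;\M)$. So $\F'=\F''=+\infty$ outside $W^{1,p}(\Om;\M)$, and Theorem \ref{main} follows. \qed

\begin{remark}
The distinction between $p>1$ and $p=1$ cannot be avoided, because Theorem \ref{main1} fails without $(H_3)$. Take $\Om=(0,1)$, $f(\xi):=|\xi|\big(1+(1-|\xi_3|)^+\big)$ for $\xi\in\Rb^3$, and the torus $\M$ parametrized by
\[
X(a,b):=\big((2+\sin b)\cos a,\,(2+\sin b)\sin a,\,\cos b\big)\,.
\]
The arc $u(x):=X(x,0)$ has length $2$. Along it the tangent plane is $\{\xi_3=0\}$, on which $f(\xi)=2|\xi|$, so $\F_{\rm hom}(u)=4$ by Jensen's inequality. The curves $c_n(x):=X(x,(1+x)/n)$ tend to $u$ in $\C^1$, and $|(c_n')_3|\ge\sigma_n$ for some $\sigma_n\in(0,1)$. Let $\ell_n$ be a continuous piecewise affine map of $[0,1]$ onto itself, with slopes $0$ and $1/\sigma_n$, such that $|\ell_n(x)-x|\le1/n$. Then $u_n:=c_n\circ\ell_n\to u$ uniformly and $f(u_n')=|u_n'|$ a.e. The energy of $u_n$ is therefore the length of $c_n$, and $\F'(u)\le2$.
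\end{remark}

\end{document}
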